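\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Composite Wannier functions, one vector at a time}

\vspace{0.5cm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Cornean, Herbst and Nenciu: in dimension $d\leq 2$, a periodic, conjugation symmetric family of rank $N$ projections has a periodic, conjugation symmetric Bloch basis with the same regularity ($C^n$ or analytic). The basis vectors are produced one after another by a single formula, which involves one transported vector and one scalar phase. No matching matrix has to be diagonalized, perturbed or contracted. In the second part we shorten their proof that a localized basis survives a weak magnetic field.
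\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Generalities}

Exponentially localized Wannier functions are the standard means of describing an isolated group of energy bands in position space. Since the work of Kohn \cite{K} and des Cloizeaux \cite{dC}, their construction has been understood as the search for an analytic and periodic orthonormal basis in the ranges of a family $P(k)$, $k\in\R^d$, of rank $N$ projections. Under time reversal symmetry, such a basis was obtained for $N=1$ by Nenciu \cite{N83} and by Helffer and Sj\"ostrand \cite{HS}. For arbitrary $N$ and $d\leq 3$, its existence was deduced from the theory of vector bundles in \cite{P,BPCMM}. For $d\leq 2$, Cornean, Herbst and Nenciu \cite{CHN} gave a construction which also makes the Wannier functions real. This is the theorem that we reprove.

When $N=1$ the construction is easy: one transports a unit vector over a period and distributes the acquired phase evenly along the way. When $N>1$, the constructive proofs known to us work with a whole basis. The phase then becomes a loop of unitary \emph{matching matrices}, which need not have a continuous periodic logarithm. This difficulty has been handled in three ways.

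\begin{enumerate}
\item In \cite{CHN} the loop is approximated by an analytic one with simple spectrum at the symmetric points. Its eigenvalues are followed through crossings by Rellich's theorem, and two logarithms are taken in succession. Such multi-step logarithms were developed further in \cite{CMT,CM}.

\item Fiorenza, Monaco and Panati \cite{FMP} work on half of the unit cell, for $d\leq 3$. They impose gluing conditions on its boundary, remove the degree of a determinant, and extend a $U(N)$-valued map to the interior.

\item Gontier, Levitt and Siraj-Dine \cite{GLS}, whose argument is the simplest we know, contract the loop column by column. They use Sard's lemma and an auxiliary parallel transport for each of the first $N-1$ columns, and a winding number for the last. They do not impose conjugation symmetry on the basis.
\end{enumerate}
The recent accounts \cite{MR,MMP} also rest on the homotopy classes of matching matrices.

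Our aim is to show that the loop of matrices is not needed. A single transported vector, corrected by a scalar phase and averaged with its own translate, is already periodic, symmetric and nowhere zero. We remove it from $P$ and repeat. The argument is the same for every rank and for $d=1,2$. It uses no eigenvalues, no general position and no homotopy in $U(N)$, and it only requires $P$ to be continuous.

Several ingredients are borrowed. Transport followed by a phase correction is the rank one method of \cite{N83,HS}. Products of neighbouring projections are the usual discrete form of parallel transport \cite{CLPS}. Treating one vector at a time, and joining non-antipodal unit vectors by a chord, both occur in \cite{GLS}, inside the contraction of the matching matrix. Splitting off trivial line bundles is classical; for the symmetric version see \cite{DG,BM}, where the splitting requires a lower bound on the rank. What we have not found in the literature is that one scalar phase suffices in every rank (Lemma \ref{phase} and formula \eqref{xi}).

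Subsection \ref{ham} recalls where $P(k)$ comes from, and Subsections \ref{main} and \ref{mag} state the two results. They are proved in Sections \ref{sec2} and \ref{sec3}. The new argument is in Subsection \ref{core}, which can be read on its own.

\subsection{From real periodic Hamiltonians to families of projections}\label{ham}

Consider a real $\Z^d$-periodic Schr\"odinger operator, or a real periodic tight-binding operator with exponentially decaying hopping, and suppose that $N$ of its bands are separated from the rest of the spectrum. The Bloch--Floquet transform decomposes their spectral projection into rank $N$ projections $P(k)$, acting on functions on the unit cell. These are analytic and $\Z^d$-periodic in $k$, and complex conjugation takes $P(k)$ to $P(-k)$; see \cite{N91,CHN}. An orthonormal basis $\{\Xi_j(k)\}_{j=1}^N$ of $\Ran P(k)$ defines the composite Wannier functions
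$$w_j(y+\gamma)=\int_{[0,1]^d}e^{-2\pi i k\cdot\gamma}\,\Xi_j(y;k)\,dk,\qquad y \text{ in the unit cell},\quad \gamma\in\Z^d .$$
They decay exponentially if the $\Xi_j$ are periodic and analytic, and they are real if $\overline{\Xi_j(k)}=\Xi_j(-k)$.

\subsection{Construction of Bloch bases}\label{main}

Let $\Hi$ be a separable complex Hilbert space, with scalar product antilinear in the first argument. \emph{Periodic} means $\Z^d$-periodic, and \emph{analytic} means holomorphic in some complex tube around $\R^d$; the tube may shrink from one map to the next. A \emph{conjugation} is an antiunitary operator $K$ with $K^2=\Id$.

\begin{definition}
A \emph{family of projections} is a norm continuous periodic map $P$ from $\R^d$ to the orthogonal projections on $\Hi$ of a fixed rank $1\leq N<\infty$. A \emph{section} is a continuous periodic map $\xi:\R^d\to\Hi$ with $\xi(k)\in\Ran P(k)$. A \emph{Bloch basis} consists of $N$ sections which are orthonormal at every $k\in\R^d$.

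Given a conjugation $K$, the family has the \emph{$CS$ property} if $KP(k)K=P(-k)$, and a section is \emph{symmetric} if $K\xi(k)=\xi(-k)$. A Bloch basis is symmetric if all its members are.
\end{definition}

The four problems posed in \cite{CHN} are the following.

\begin{problem}\label{p1}
Given a family of projections of class $C^n$, $n\geq 1$, construct a Bloch basis of class $C^n$.
\end{problem}

\begin{problem}\label{p2}
Given an analytic family of projections, construct an analytic Bloch basis.
\end{problem}

\begin{problem}\label{p3}
If the family has the $CS$ property, solve Problems \ref{p1} and \ref{p2} with a symmetric basis.
\end{problem}

\begin{problem}\label{p4}
Let $\tau$ be a unitary representation of $\Z^d$ on $\Hi$ with $K\tau_\lambda=\tau_{-\lambda}K$. Let $\Pi$ be an analytic map from $\R^d$ to the rank $N$ orthogonal projections, with
$$\Pi(k+\lambda)=\tau_\lambda\Pi(k)\tau_\lambda^*,\qquad K\Pi(k)K=\Pi(-k),\qquad k\in\R^d,\ \lambda\in\Z^d.$$
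Construct an analytic orthonormal basis $\{\Psi_j(k)\}_{j=1}^N$ of $\Ran\Pi(k)$ such that $\Psi_j(k+\lambda)=\tau_\lambda\Psi_j(k)$ and $K\Psi_j(k)=\Psi_j(-k)$.
\end{problem}

The main result is \cite[Theorem 1.8]{CHN}.

\begin{theorem}\label{thm1}
Statements {\rm (i)--(iii)} below hold in every dimension.

\noindent{\rm (i)} Problem \ref{p4} reduces to the first three problems.

\noindent{\rm (ii)} All four problems reduce to the case $\dim\Hi<\infty$.

\noindent{\rm (iii)} If $P$ is $C^n$ or analytic, a continuous Bloch basis can be turned into one with the regularity of $P$. Symmetry of the basis is preserved.

\noindent{\rm (iv)} If $d=1$, solutions of all four problems can be constructed. Problems \ref{p1} and \ref{p2} do not require the $CS$ property.

\noindent{\rm (v)} If $d=2$ and the $CS$ property holds, solutions of all four problems can be constructed.
\end{theorem}

\begin{remark}
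Here is the idea behind (v). Write $k=(t,q)$, and let $\eta(t,q)$ be a unit vector transported in $t$ from the line $t=0$. For a real function $\theta$ and $0\leq t\leq1$, put
$$\xi(t,q)=(1-t)\,e^{-it\theta(q)}\eta(t,q)+t\,e^{-i(t-1)\theta(q)}\eta(t-1,q).$$
This has the same value at $t=0$ and $t=1$, whatever $\theta$ is. It can vanish only at $t=1/2$, and only if the overlap $a(q)=\langle\eta(-1/2,q),\eta(1/2,q)\rangle$ equals $-e^{i\theta(q)}$. So $\theta$ need not be the logarithm of anything: it only has to keep $e^{i\theta}$ from being antipodal to $a$. This is easily arranged on an interval. The $CS$ property makes $a$ even, so we choose $\theta$ on $[0,1/2]$ and reflect it, which makes it periodic.
\end{remark}

\subsection{Weak magnetic fields}\label{mag}

Let $d=2$, let $V$ be real and bounded, and let $B_0,B$ be real functions with $\|B_0\|_{C^1(\R^2)}<\infty$ and $\|B\|_{C^1(\R^2)}\leq1$. Define
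$$\A(x)=\int_0^1 sB(sx)\,ds\;(x_2,-x_1),\qquad \phi(x,y)=\int_0^1\A(y+s(x-y))\cdot(x-y)\,ds,$$
define $\A_0$ from $B_0$ in the same way as $\A$, and let $H_b=(-i\nabla-\A_0-b\A)^2+V$ on $L^2(\R^2)$.

Assume that $H_0$ has a bounded isolated spectral island, with spectral projection $P_0$. Let $\Gamma\subset\R^2$ be an infinite set whose mutual distances are bounded below by a positive constant. Assume that $\Ran P_0$ has an orthonormal basis $\{w_{j,\gamma}:1\leq j\leq N,\ \gamma\in\Gamma\}$ such that, for some $\alpha>0$,
\begin{equation}\label{loc}
\sup_{j,\gamma}\int_{\R^2}|w_{j,\gamma}(x)|^2e^{2\alpha|x-\gamma|}\,dx<\infty .
\end{equation}

As in \cite{CHN}, we take the following facts from magnetic perturbation theory \cite{N02,CN,C}. They play no role in Theorem \ref{thm1}. Let $\mathcal C$ be a contour in the resolvent set of $H_0$ which encloses the island and no other spectrum. There are $b_0,C,\alpha>0$ such that for $|b|\leq b_0$:
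\begin{itemize}
\item $\mathcal C$ lies in the resolvent set of $H_b$, and for $z\in\mathcal C$ and $x\neq y$,
\begin{equation}\label{res}
\big|(H_b-z)^{-1}(x,y)-e^{ib\phi(x,y)}(H_0-z)^{-1}(x,y)\big|\leq C|b|\,e^{-\alpha|x-y|};
\end{equation}
\item the Riesz projection $P_b=\frac{i}{2\pi}\oint_{\mathcal C}(H_b-z)^{-1}dz$ has a jointly continuous kernel, and
\begin{equation}\label{ker}
|P_b(x,y)|\leq Ce^{-\alpha|x-y|}.
\end{equation}
\end{itemize}
The second result is \cite[Theorem 1.11]{CHN}.

\begin{theorem}\label{thm2}
{\rm (i)} There are $C,\alpha>0$ such that, for small $|b|$, the space $\Ran P_b$ has an orthonormal basis of continuous functions $\{\Xi_{j,\gamma,b}:1\leq j\leq N,\ \gamma\in\Gamma\}$ with
$$|\Xi_{j,\gamma,b}(x)|\leq Ce^{-\alpha|x-\gamma|},\qquad \sup_{j,\gamma}\|\Xi_{j,\gamma,b}-e^{ib\phi(\cdot,\gamma)}w_{j,\gamma}\|\leq C|b|.$$

\noindent{\rm (ii)} Suppose also that $\Gamma$ is a lattice, $V$ is $\Gamma$-periodic, $B_0=0$, $B$ is constant, and the functions $w_{j,\gamma}=w_{j,0}(\cdot-\gamma)$ are real. Then
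$$\Xi_{j,\gamma,b}(x)=e^{ib\phi(x,\gamma)}\,\Xi_{j,0,b}(x-\gamma),\qquad \overline{\Xi_{j,0,b}}=\Xi_{j,0,-b}.$$
\end{theorem}

\begin{remark}
For Theorem \ref{thm2} we claim only a shorter arrangement of known ideas \cite{N91,HS,CHN}. We project onto $\Ran P_b$ before orthonormalizing, so the intermediate projection and the Sz.-Nagy unitary of \cite{CHN} are not needed.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

The first three subsections prove the routine statements (i)--(iii). The proof of (i) is that of \cite{CHN}, and the other two are variants of arguments found there.

We call an operator valued map $X$ \emph{symmetric} if $KX(k)K=X(-k)$, where on $\C^N$ the conjugation is the standard one. Products and adjoints of symmetric maps are symmetric. If $G$ is continuous and periodic with $\|G(k)-\Id\|<1$ on $\R^d$, then $G^{-1/2}$ is given by the binomial series in $G-\Id$. It is periodic, and it is symmetric, $C^n$ or analytic whenever $G$ is. For analyticity, note that the norm inequality persists in a thin tube, by compactness.

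\subsection{Reduction of Problem \ref{p4}}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and put $M_j=\mathrm{Arg}\,\tau_{e_j}$, with values of $\mathrm{Arg}$ in $(-\pi,\pi]$. These operators are bounded and self-adjoint, and they commute. The identity $Kf(\tau_{e_j})K=f(\tau_{e_j})^*$ holds for Laurent polynomials $f$, hence for bounded Borel functions, so $KM_jK=M_j$. Thus $u_k=\exp(i\sum_jk_jM_j)$ is entire in $k$, and on $\R^d$ it is a unitary representation which extends $\tau$ and obeys $Ku_kK=u_{-k}$. Therefore $P(k)=u_{-k}\Pi(k)u_k$ is an analytic periodic family with the $CS$ property. If $\{\Xi_j\}$ is an analytic symmetric Bloch basis for $P$, then $\Psi_j(k)=u_k\Xi_j(k)$ solves Problem \ref{p4}. This proves (i). The same reduction applies, without the symmetry statements, if no $K$ is given.

\subsection{Reduction to finite dimension}

This step is not used in our construction. By (i) it suffices to treat periodic families. Choose an orthonormal basis of $\Hi$, consisting of $K$-invariant vectors if $K$ is given, and let $E$ project onto the span of its first $D$ elements. The $P(k)$ form a norm compact set of finite rank operators, so $\|(\Id-E)P(k)\|\leq1/2$ for all $k$ if $D$ is large. The operator $S=\Id-P(\Id-E)P$ commutes with $P$, and it satisfies $\|S-\Id\|\leq1/4$ and $SP=PEP$. Hence $U=EPS^{-1/2}$ obeys $U^*U=P$, and $Q=UU^*$ is a rank $N$ family of projections in $\Ran E$. Both $Q$ and $U^*=S^{-1/2}PE$ inherit the periodicity, regularity and symmetry of $P$. So $U^*$ maps a solution for $Q$ to a solution for $P$. This proves (ii).

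\subsection{From continuous to regular bases}

Regard a continuous Bloch basis as the columns of an isometry $\Psi(k):\C^N\to\Hi$. By Fej\'er's theorem, some Fej\'er mean $F$ of $\Psi$ satisfies $\sup_k\|F(k)-\Psi(k)\|\leq1/4$. It is a trigonometric polynomial. It is symmetric if $\Psi$ is, because the Fej\'er kernel is real and even. Put
\begin{equation}\label{lowdin}
T=PF,\qquad G=T^*T=F^*PF,\qquad \Xi=TG^{-1/2}.
\end{equation}
Since $\|T-\Psi\|=\|P(F-\Psi)\|\leq1/4$, we have $\|G-\Id\|\leq9/16$. Thus $\Xi(k)$ is an isometry from $\C^N$ into, and hence onto, $\Ran P(k)$. As $F$ and $F^*$ are trigonometric polynomials, $\Xi$ is periodic and has the regularity of $P$. If $\Psi$ is symmetric, so are $P=\Psi\Psi^*$ and $\Xi$. This proves (iii).

\subsection{The cases $d=1$ and $d=2$}\label{core}

\begin{lemma}\label{phase}
Let $a:\R\to\C$ be continuous, even and $\Z$-periodic. Then there is a continuous, even and $\Z$-periodic function $\theta:\R\to\R$ such that $e^{-i\theta(q)}a(q)\neq-1$ for all $q$.
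\end{lemma}

\begin{proof}
Choose points $0=q_0<\dots<q_L=1/2$ such that $|a(q)-a(q')|<1$ whenever $q,q'$ lie in the same interval $[q_j,q_{j+1}]$. Write $a(q_j)=|a(q_j)|e^{i\theta_j}$, choosing the real numbers $\theta_j$ successively so that $|\theta_{j+1}-\theta_j|\leq\pi$. Let $\theta$ interpolate the values $\theta_j$ linearly. For $q\in[0,1/2]$ let $q_j$ be the nearer endpoint of an interval containing $q$. Then $|\theta(q)-\theta_j|\leq\pi/2$, so
$$\re\big(e^{-i\theta(q)}a(q)\big)\geq|a(q_j)|\cos(\theta_j-\theta(q))-|a(q)-a(q_j)|>-1 .$$
Extend $\theta$ to $[-1/2,1/2]$ as an even function. It has equal values at $\pm1/2$, so it extends continuously and periodically to $\R$. The inequality persists because $a$ is even and periodic.
\end{proof}

\begin{proposition}\label{one}
For $d\in\{1,2\}$, every family of projections with the $CS$ property has a symmetric section of norm one. For $d=1$, every family of projections has a section of norm one.
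\end{proposition}

\begin{proof}
Assume the $CS$ property and write $k=(t,q)$. The steps below are to be read first for $d=1$, when the variable $q$ is absent, and then for $d=2$.

We start from a symmetric section $\xi_0(q)$ of $P(0,q)$ of norm one. For $d=2$ it is supplied by the case $d=1$. For $d=1$, take $0\neq v\in\Ran P(0)$. The vectors $v+Kv$ and $i(v-Kv)$ are $K$-invariant and lie in $\Ran P(0)$. They are not both zero, and we normalize a nonzero one.

\medskip\noindent{\bf Step 1: transport.}
Choose an integer $m\geq1$ such that $\|P(k)-P(k')\|<1$ whenever $|k-k'|\leq1/m$. For such $k,k'$ the operator $P(k)$ is injective on $\Ran P(k')$. For $|t|\leq1$, the vector
$$P(t,q)\,P\big(\tfrac{m-1}{m}t,q\big)\cdots P\big(\tfrac1m t,q\big)\,\xi_0(q)$$
is therefore nonzero. Let $\eta(t,q)\in\Ran P(t,q)$ be its normalization. Then $\eta$ is continuous and periodic in $q$, and $K\eta(t,q)=\eta(-t,-q)$.

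\medskip\noindent{\bf Step 2: the phase.}
The overlap $a(q)=\langle\eta(-1/2,q),\eta(1/2,q)\rangle$ is continuous and periodic. It is even, because $K$ is antiunitary:
$$a(-q)=\langle K\eta(1/2,q),K\eta(-1/2,q)\rangle=a(q).$$
For $d=2$ take $\theta$ from Lemma \ref{phase}. For $d=1$, $a$ is a number and we choose $\theta$ with $a=|a|e^{i\theta}$. The unit vectors $\zeta(t,q)=e^{-it\theta(q)}\eta(t,q)$ are continuous and periodic in $q$, and they satisfy
\begin{equation}\label{zeta}
K\zeta(t,q)=\zeta(-t,-q),\qquad \langle\zeta(-1/2,q),\zeta(1/2,q)\rangle=e^{-i\theta(q)}a(q)\neq-1 .
\end{equation}

\noindent{\bf Step 3: averaging.}
For $0\leq t\leq1$ define
\begin{equation}\label{xi}
\boxed{\ \xi(t,q)=(1-t)\,\zeta(t,q)+t\,\zeta(t-1,q).\ }
\end{equation}
Both terms lie in $\Ran P(t,q)=\Ran P(t-1,q)$. Since $\xi(0,q)=\zeta(0,q)=\xi(1,q)$, the periodic extension of $\xi$ in $t$ is a section. It is symmetric, since by \eqref{zeta}
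$$K\xi(t,q)=(1-t)\,\zeta(-t,-q)+t\,\zeta(1-t,-q)=\xi(1-t,-q)=\xi(-t,-q).$$
A convex combination of two unit vectors vanishes only if the weights are equal and the vectors are opposite. In \eqref{xi} this would mean $t=1/2$ and $\zeta(1/2,q)=-\zeta(-1/2,q)$, which \eqref{zeta} excludes. Hence $\xi/\|\xi\|$ is the required section.

If $d=1$ and the $CS$ property is not assumed, start from any unit vector $\xi_0\in\Ran P(0)$ and omit the statements involving $K$.
\end{proof}

\begin{proof}[Proof of {\rm (iv)} and {\rm (v)}]
Let $\Psi_1$ be the section given by Proposition \ref{one}. If $N>1$, then $P-|\Psi_1\rangle\langle\Psi_1|$ is a family of projections of rank $N-1$, with the $CS$ property if $P$ has it. After $N$ applications of the proposition we have a continuous Bloch basis $\Psi_1,\dots,\Psi_N$, which is symmetric in the $CS$ case. Now (iii) solves Problems \ref{p1}, \ref{p2} and \ref{p3}, and (i) solves Problem \ref{p4}.
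\end{proof}

\begin{remark}
Let $\Psi(t,q)$ be a whole transported symmetric basis, with matching matrix defined by $\Psi(1/2,q)=\Psi(-1/2,q)\beta(q)$. The main technical result of \cite{CHN}, Proposition 2.16 there, provides a continuous symmetric unitary matrix $u(t,q)$, periodic in $q$, with $\beta(q)u(1/2,q)=u(-1/2,q)$. This now follows by taking $u=\Psi^*\Xi$, with $\Xi$ our symmetric Bloch basis.

The example given in \cite{CHN} of a matching matrix with no continuous, periodic, symmetric logarithm is the rotation of the plane by the angle $2\pi q$. For its first basis vector the overlap is $a(q)=\cos2\pi q$, and $\theta(q)=2\pi|q|$ on $[-1/2,1/2]$ satisfies Lemma \ref{phase}.
\end{remark}

\begin{remark}
The restriction $d\leq2$ enters only through Lemma \ref{phase}. The lemma fails for $q\in\R^2$, where $a$ may have modulus one and nonzero winding number on a small circle. Constructions for $d=3$, which lies outside Theorem \ref{thm1}(iv),(v), are given in \cite{FMP,CM}.
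\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We use formula \eqref{lowdin} once more. Throughout, $|b|$ is small, and $C,\alpha$ denote positive constants, independent of $b$, which may change from line to line.

Let $J=\{1,\dots,N\}\times\Gamma$. We consider kernels $X(x,y)$ in which each variable runs either over $\R^2$ with Lebesgue measure or over $J$ with counting measure. In $|x-y|$ and $\phi(x,y)$, a point $(j,\gamma)$ of $J$ stands for $\gamma$. In all cases $\sup_x\int e^{-\alpha|x-y|}dy<\infty$ for every $\alpha>0$, by the assumption on $\Gamma$. By Schur's test, a kernel bounded by $\varepsilon e^{-\alpha|x-y|}$ thus defines an operator of norm at most $C\varepsilon$. We write $X_b\sim X$ if, for some $C$ and $\alpha$,
$$|X(x,y)|\leq Ce^{-\alpha|x-y|},\qquad |X_b(x,y)-e^{ib\phi(x,y)}X(x,y)|\leq C|b|\,e^{-\alpha|x-y|}.$$
Integrating \eqref{res} over $\mathcal C$ and using \eqref{ker} gives $P_b\sim P_0$. The following rules are standard; compare \cite[Section 2]{CPT} for the discrete case.

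\begin{lemma}\label{calc}
If $X_b\sim X$ and $Y_b\sim Y$, then $X_b^*\sim X^*$, and $X_bY_b\sim XY$ whenever the product is defined. If $G_b\sim\Id$ on $\ell^2(J)$, then $G_b^{-1/2}$ exists for small $|b|$, and $G_b^{-1/2}\sim\Id$.
\end{lemma}

\begin{proof}
The first claim follows from $\phi(y,x)=-\phi(x,y)$. By Stokes' theorem, $\phi(x,y)+\phi(y,z)-\phi(x,z)$ is, up to sign, the flux of $B$ through the triangle $xyz$. Its modulus is at most $\frac12|x-y||y-z|$. Hence
$$\big|X_b(x,y)Y_b(y,z)-e^{ib\phi(x,z)}X(x,y)Y(y,z)\big|\leq C|b|\,(1+|x-y||y-z|)\,e^{-\alpha|x-y|-\alpha|y-z|},$$
and the integral of the right side in $y$ is at most $C|b|e^{-\alpha|x-z|/2}$. Likewise $|(XY)(x,z)|\leq Ce^{-\alpha|x-z|/2}$. This proves the second claim.

Finally, since $\phi(\gamma,\gamma)=0$, the matrix $D=G_b-\Id$ is $O(|b|)$ both in operator norm and in the submultiplicative norm $\sup_x\sum_y|D(x,y)|e^{\alpha|x-y|/2}$. By the binomial series, so is $G_b^{-1/2}-\Id$.
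\end{proof}

\subsection{Proof of (i)}

By \eqref{ker} and the continuity of the kernel, every function in $\Ran P_b$ is continuous. Applying the Cauchy--Schwarz inequality to $w_{j,\gamma}=P_0w_{j,\gamma}$ and using \eqref{loc}, we get $|w_{j,\gamma}(x)|\leq Ce^{-\alpha|x-\gamma|}$. Let $W_b:\ell^2(J)\to L^2(\R^2)$ be the operator with columns $W_b\delta_{j,\gamma}=e^{ib\phi(\cdot,\gamma)}w_{j,\gamma}$. Then $W_b\sim W_0$, while $W_0^*W_0=\Id$ and $W_0W_0^*=P_0$. Put
$$T_b=P_bW_b,\qquad G_b=T_b^*T_b,\qquad \Xi_b=T_bG_b^{-1/2}.$$
Lemma \ref{calc} gives, in turn,
$$T_b\sim W_0,\qquad G_b\sim\Id,\qquad \Xi_b\sim W_0,\qquad T_bT_b^*\sim P_0 .$$
Since also $P_b\sim P_0$, the last relation implies $\|T_bT_b^*-P_b\|\leq C|b|<1$. So $T_bT_b^*$ is invertible on $\Ran P_b$, and $\Ran T_b=\Ran P_b$. Therefore $\Xi_b$ is an isometry onto $\Ran P_b$, and its columns $\Xi_{j,\gamma,b}=\Xi_b\delta_{j,\gamma}$ form an orthonormal basis of this space. The relation $\Xi_b\sim W_0$ contains both required estimates. \qed

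\subsection{Proof of (ii)}

Now $\phi$ is bilinear, and the magnetic translations $(\tau^b_\gamma f)(x)=e^{ib\phi(x,\gamma)}f(x-\gamma)$, $\gamma\in\Gamma$, commute with $H_b$ and hence with $P_b$. Define unitary operators on $\ell^2(J)$ by $s^b_\gamma\delta_{j,\gamma'}=e^{ib\phi(\gamma',\gamma)}\delta_{j,\gamma'+\gamma}$. The identity
$$\phi(x,\gamma)+\phi(x-\gamma,\gamma')=\phi(\gamma',\gamma)+\phi(x,\gamma'+\gamma)$$
shows that $\tau^b_\gamma W_b=W_bs^b_\gamma$. Hence $\tau^b_\gamma T_b=T_bs^b_\gamma$, the matrix $G_b$ commutes with $s^b_\gamma$, and $\tau^b_\gamma\Xi_b=\Xi_bs^b_\gamma$. Applying this to $\delta_{j,0}$ gives the first identity in (ii).

Complex conjugation takes $H_b$ to $H_{-b}$, and so $P_b$ to $P_{-b}$. It takes $W_b$ to $W_{-b}$ because the $w_{j,\gamma}$ are real. It therefore takes $\Xi_b$ to $\Xi_{-b}$, which is the second identity. \qed

\end{document}
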